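# Elliptic Nekrasov–Okounkov formulas for type $\widetilde C$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pétréolle expanded $\prod_k(1-T^k)^{2t^2+t}$ as a sum over doubled distinct partitions, and Wahiche found a $q$-analogue. We lift both formulas to the elliptic level: hook lengths become theta functions, and the product becomes a Borcherds-type product. We also prove elliptic formulas for self-conjugate partitions and for conjugates of doubled distinct partitions. As corollaries we obtain elliptic versions of Macdonald's $\eta$-identity of type $\widetilde C_t$ and of Pétréolle's modular formula.

## 1. Introduction

Write a partition in Frobenius notation as $\lambda=(a_1,\dots,a_d\mid b_1,\dots,b_d)$, where $d=d_\lambda$ is the side of the Durfee square. For $\kappa=0,1,2$, let $\mathcal P_\kappa$ be the set of partitions with $b_i=a_i-1+\kappa$ for all $i$. Thus $\mathcal P_0$ consists of the doubled distinct partitions, $\mathcal P_1$ of the self-conjugate partitions, and $\mathcal P_2$ of the conjugates of doubled distinct partitions.

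The *signed hook length* of the box in row $i$ and column $j$ is its hook length if $i\le j$, and minus its hook length if $i>j$. Let $\mathcal H^\pm(\lambda)$ be the multiset of signed hook lengths. Put $E(T)=\prod_{k\ge1}(1-T^k)$.

### 1.1. Known results

Pétréolle [P1, P2] proved that, for every $t\in\mathbb C$,
$$\sum_{\lambda\in\mathcal P_0}(-1)^{d_\lambda}T^{|\lambda|/2}\prod_{h\in\mathcal H^\pm(\lambda)}\Big(1-\frac{2t+2}{h}\Big)=E(T)^{2t^2+t}.\tag{1}$$
He also proved a modular extension, in which only the hooks divisible by a given odd integer contribute [P2, Theorem 1.2], and an analogue for self-conjugate partitions [P3].

The strongest deformation of (1) that I know is due to Wahiche [W], who obtained $q$-analogues for all the infinite affine families. In type $\widetilde C$ it reads
$$\begin{aligned}&\sum_{\lambda\in\mathcal P_0}(-u)^{d_\lambda}T^{|\lambda|/2}\prod_{h\in\mathcal H^\pm(\lambda)}\frac{1-u^{-2\operatorname{sgn}h}q^{|h|}}{1-q^{|h|}}\prod_{i=1}^{d_\lambda}\frac{1+uq^{a_i}}{1+u^{-1}q^{a_i}}\\&\qquad=\prod_{m,r\ge1}\frac{1-uq^{r-1}T^m}{1-u^{-1}q^rT^m}\left(\frac{(1-u^2q^rT^m)(1-u^{-2}q^{r+1}T^m)}{(1-q^rT^m)(1-q^{r+1}T^m)}\right)^{\lceil r/2\rceil}.\end{aligned}\tag{2}$$
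(The arXiv version of [W] prints the product with slightly different signs and powers of $q$. The form above is the one consistent with the coefficient of $T$.)

More is known in type $\widetilde A$. Let $\mathbf e(w)=e^{2\pi iw}$, let $\tau$ lie in the upper half-plane $\mathbb H$, put $p=\mathbf e(\tau)$, and define
$$\theta(w)=\big(\mathbf e(w/2)-\mathbf e(-w/2)\big)\prod_{j\ge1}\big(1-p^j\mathbf e(w)\big)\big(1-p^j\mathbf e(-w)\big).$$
For a function $\phi(x,z;\tau)$ of period $1$ in $\tau$, put
$$\phi|V_n=\frac1n\sum_{ad=n}\sum_{b=0}^{d-1}\phi\Big(ax,az;\frac{a\tau+b}{d}\Big),\qquad \mathcal B(\phi;T)=\exp\Big(-\sum_{n\ge1}T^n\,\phi|V_n\Big).$$
Throughout, $q=\mathbf e(x)$ and $u=\mathbf e(z/2)$. If $\phi=\sum c(m,j,k)p^mq^ju^k$, expanded first in $p$ and then in $q$, summing over $b$ gives
$$\mathcal B(\phi;T)=\prod_{n\ge1,\ m\ge0}\ \prod_{j,k}\big(1-T^np^mq^ju^k\big)^{c(nm,j,k)}.\tag{3}$$
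In particular $\mathcal B(c;T)=E(T)^c$ for a constant $c$. The elliptic Nekrasov–Okounkov formula of type $\widetilde A$ is
$$\sum_{\lambda}T^{|\lambda|}\prod_{h\in\mathcal H^\pm(\lambda)}\frac{\theta(hx-z)\theta(hx+z)}{\theta(hx)^2}=\mathcal B(-\phi_0;T),\qquad\phi_0=\frac{\theta(x-z)\theta(x+z)}{\theta(x)^2},\tag{4}$$
where the sum is over all partitions. It is a case of a formula conjectured by Li, Liu and Zhou [LLZ] and proved by Waelder [Wa] using Hilbert schemes; see also [RW, Appendix]. I know of no earlier elliptic version of (1) or (2).

### 1.2. New results

Let $g(w)=\theta(2w)/\theta(w)$, an even entire function with $g(0)=2$. Put
$$W_\lambda=\prod_{h\in\mathcal H^\pm(\lambda)}\frac{\theta(hx-z)}{\theta(hx)},\qquad G_\lambda=\prod_{i=1}^{d_\lambda}\frac{g(a_ix+z/2)}{g(a_ix-z/2)}.$$
Let $\mathcal B^{\rm odd}$ be defined like $\mathcal B$, but with the sum restricted to odd $n$.

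**Theorem 1.** *The following identities hold as power series in $T$ with coefficients meromorphic in $(x,z,\tau)$:*
$$\sum_{\lambda\in\mathcal P_0}(-1)^{d_\lambda}T^{|\lambda|/2}\,W_\lambda=\mathcal B(\phi_1;T),\tag{I}$$
$$\sum_{\lambda\in\mathcal P_0}(-1)^{d_\lambda}T^{|\lambda|/2}\,W_\lambda G_\lambda=\mathcal B(\phi_2;T),\tag{II}$$
$$\sum_{\lambda\in\mathcal P_1}(-1)^{d_\lambda}T^{|\lambda|}\,W_\lambda=\mathcal B^{\rm odd}(\chi;T)\,\mathcal B(\tfrac12\chi^2;T^2)\,\mathcal B(-\tfrac12\tilde\chi;T^4),\tag{III}$$
$$\sum_{\lambda\in\mathcal P_2}T^{|\lambda|/2}\,W_\lambda=\mathcal B(-\phi_3;T)\,\mathcal B(\phi_4;T^2).\tag{IV}$$
*Here*
$$\phi_1=\frac{\theta(x-z)\theta(2x-z)}{\theta(x)\theta(2x)},\qquad \phi_2=\frac{\theta(x-z)\theta(x-z/2)\,g(x+z/2)}{\theta(x)\theta(2x)},$$
$$\chi=\frac{\theta(x-z)}{\theta(x)},\quad\tilde\chi=\frac{\theta(2x-2z)}{\theta(2x)},\quad \phi_3=\frac{\theta(x+z)\theta(2x-z)}{\theta(x)\theta(2x)},\quad\phi_4=\frac{\theta(x+z)\,g(x-z)}{\theta(2x)}.$$

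Putting $z=(2t+2)x$ and letting $x\to0$ in (I) or (II) gives (1). At $p=0$ we have
$$\phi_2=\frac{u-qu^{-1}}{1-q}+\frac{qu^2+q^2u^{-2}-q-q^2}{(1-q)(1-q^2)},$$
and (II) becomes (2). So Wahiche's formula is the constant term of (II) in $p$. With $z=2tx$ and $x\to0$, formula (III) gives Pétréolle's self-conjugate formula, and (IV) gives an expansion of $(E(T)^{t-1}E(T^2))^{2t+1}$.

For $v\in\mathbb Z^t$ and $k=1,2$, put
$$\Delta_k(v)=\prod_i\theta(kv_ix)\prod_{i<j}\theta\big((v_i-v_j)x\big)\theta\big((v_i+v_j)x\big).$$

**Corollary 2.** *Let $t\ge1$ be an integer and $\rho=(1,\dots,t)$. For $k=1,2$,*
$$\sum_{v\in\rho+(2t+2)\mathbb Z^t}T^{(|v|^2-|\rho|^2)/(4t+4)}\,\frac{\Delta_k(v)}{\Delta_k(\rho)}=\mathcal B\big(\phi_k|_{z=(2t+2)x};T\big).$$

The limit $x\to0$ is Macdonald's identity for $\eta^{2t^2+t}$. The case $t=1$ is the product formula of Gritsenko and Nikulin [GN] for the Siegel form $\Delta_{1/2}$.

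**Corollary 3.** *For every odd positive integer $r=2r'+1$,*
$$\sum_{\lambda\in\mathcal P_0}(-1)^{d_\lambda}T^{|\lambda|/2}\prod_{\substack{h\in\mathcal H^\pm(\lambda)\\ r\mid h}}y\,\frac{\theta(hx/r-z)}{\theta(hx/r)}=E(T)\,E(T^r)^{r'-1}\,\mathcal B(\phi_1-r'\phi_0;\,y^2T^r).$$

The limit $x\to0$ with $z/x$ fixed is [P2, Theorem 1.2].

The proofs in [P2, W] interpolate Macdonald identities in the rank. Here the identities in finite rank are consequences instead. Sections 2 and 3 show that the plethystic logarithm of each sum has poles only at $q=\pm1$. The main outside input is a polynomiality theorem of Mellit. Section 4 uses modularity to control all other poles, and Sections 5 and 6 finish by an index argument.

## 2. Signed hook lengths

We use plethystic notation, with $\mathsf p_k,\mathsf h_k,\mathsf e_k,s_\lambda$ the usual symmetric functions. The Adams operation $\psi_k$ raises every variable, including $q,u,p,T$, to the $k$th power, and sends $\mathsf p_j$ to $\mathsf p_{jk}$. We put
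$$\operatorname{Exp}f=\exp\sum_{k\ge1}\frac{\psi_kf}{k},\qquad \operatorname{Log}f=\sum_{k\ge1}\frac{\mu(k)}{k}\,\psi_k\log f.$$
A star denotes the substitution $q\mapsto q^{-1}$. For any partition $\lambda$, let
$$C_\lambda=\sum_{(i,j)\in\lambda}q^{j-i},\qquad\xi_\lambda=(1-q^{-1})C_\lambda=\sum_i(q^{a_i}-q^{-b_i-1}),\qquad H_\lambda=\sum_{h\in\mathcal H^\pm(\lambda)}q^h.$$

**Lemma 4.** *For $\lambda\in\mathcal P_\kappa$,*
$$H_\lambda=\frac{q}{q-1}\,\xi_\lambda+q^\kappa\mathsf h_2[\xi_\lambda],\qquad H_\lambda^*=\frac{q^\kappa}{q-1}\,\xi_\lambda+q^\kappa\mathsf e_2[\xi_\lambda],\tag{5}$$
$$\sum_{h\in\mathcal H^\pm(\lambda)}h=\frac{3-\kappa}{2}|\lambda|,\qquad\prod_{h\in\mathcal H^\pm(\lambda)}\frac1{1-q^h}=(-1)^{\sum b_i}\,s_\lambda\Big[\frac1{1-q}\Big].\tag{6}$$

*Proof.* The box $(i,j)$ of the Durfee square has hook length $a_i+b_j+1$. The hook lengths in row $i$ to the right of the square form the set $\{1,\dots,a_i\}\setminus\{a_i-a_j:j>i\}$. The same holds for columns, with $b$ in place of $a$. Hence
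$$H_\lambda=C_\lambda+\sum_i(q^{2a_i+\kappa}-1)+\sum_{i<j}\big(q^{a_i+a_j+\kappa}+q^{-a_i-a_j-\kappa}-q^{a_i-a_j}-q^{a_j-a_i}\big).$$
With $\xi_i=q^{a_i}-q^{-a_i-\kappa}$, the two summands are $q^\kappa\mathsf h_2[\xi_i]$ and $q^\kappa\xi_i\xi_j$. This proves the first formula in (5). The second follows from $\xi_\lambda^*=-q^\kappa\xi_\lambda$.

Differentiating at $q=1$ gives $\sum h=|\lambda|+\sum_{(i,j)\in\lambda}(j-i)$. The mean of $j-i$ on each principal hook is $(1-\kappa)/2$, which gives the first formula in (6).

With $n(\lambda)=\sum(i-1)\lambda_i$, we have just seen that $\sum h=|\lambda|+n(\lambda')-n(\lambda)$. Also $\sum|h|=|\lambda|+n(\lambda')+n(\lambda)$. So the negative elements of $\mathcal H^\pm(\lambda)$ sum to $-n(\lambda)$, and there are $\sum b_i$ of them. Now use $s_\lambda[1/(1-q)]=q^{n(\lambda)}/\prod(1-q^{|h|})$. ∎

## 3. Poles at roots of unity

The aim of this section is the following statement.

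**Proposition 5.** *Let $Z$ be either side of one of* (I)–(IV), *expanded in $\mathbb Q(q)[u^{\pm1}][[p,T]]$. Then*
$$(1-q)(1-q^2)\operatorname{Log}Z\in\mathbb Q[q^{\pm1},u^{\pm1}][[p,T]].$$

### 3.1. The input from Mellit's theorem

We use the genus zero case of the main theorem of [Me]. Let $\tilde H_\lambda$ be the modified Macdonald polynomials, and let $a,l$ denote arm and leg lengths. For any number of alphabets $A_1,\dots,A_k$, the series
$$(q-1)(1-t)\operatorname{Log}\sum_\lambda\frac{\prod_{i=1}^k\tilde H_\lambda[A_i;q,t]}{\prod_{\square\in\lambda}(q^a-t^{l+1})(q^{a+1}-t^l)}\tag{7}$$
has all its monomial coefficients in $\mathbb Z[q,t]$. We need only $t=q^{-1}$, a case that also follows from the point count in [HLR].

For two alphabets $A,B$, define the following sum over all partitions:
$$F=\sum_\lambda s_\lambda\Big[\frac1{1-q}\Big]\,s_\lambda[A]\operatorname{Exp}[\xi_\lambda B].$$

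**Lemma 6.** *There is a power series $L[A,B]$ in the $\mathsf p_k[A]$ and $\mathsf p_k[B]$, with no constant term and with coefficients in $\mathbb Q[q^{\pm1}]$, such that*
$$F=\operatorname{Exp}\frac{L[(1-q)A,(1-q)B]}{(1-q)^2}.$$

*Proof.* At $t=q^{-1}$, the reciprocal of the denominator in (7) is $q^{|\lambda|}s_\lambda[1/(1-q)]^2$, and $\tilde H_\lambda[X]=s_\lambda[X/(1-q)]/s_\lambda[1/(1-q)]$. The hook-content formula gives $\tilde H_\lambda[1-y]=\operatorname{Exp}[-yC_\lambda]$ for a single variable $y$.

Take $A_1=A/q$ and $A_{j+1}=1-y_j$. This is legitimate because each term of (7) has the same degree in every alphabet. We find that
$$L_0[A,Y]=(1-q)^2\operatorname{Log}\sum_\lambda s_\lambda\Big[\frac1{1-q}\Big]s_\lambda\Big[\frac A{1-q}\Big]\operatorname{Exp}[-C_\lambda Y]$$
has Laurent polynomial coefficients for $Y=y_1+\dots+y_{k-1}$. Since $k$ is arbitrary, the same holds for a general alphabet $Y$. Take $L[A,B]=L_0[A,B/q]$. ∎

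### 3.2. A gluing lemma

The next lemma adapts the graph expansion of [Me] to pairings with the exponential of a quadratic expression. The $\mathsf p_2$-terms are the new feature, and they account for the pole at $q=-1$.

Let $R=\mathbb Q[q^{\pm1}][[\sigma_1,\sigma_2,\sigma_3]]$ and $\mathfrak m=(\sigma_1,\sigma_2,\sigma_3)$. Let $\langle\ ,\ \rangle$ be the Hall pairing in both alphabets.

**Lemma 7.** *Let*
$$Q=\sum_{X\in\{A,B\}}\Big(\frac{\alpha_X}2\,\mathsf p_1[X]^2+\frac{\beta_X}2\,\mathsf p_2[X]+\frac{\gamma_X}{1-q}\,\mathsf p_1[X]\Big),\qquad\alpha_X,\beta_X,\gamma_X\in\mathfrak m.$$
*Then $(1-q)(1-q^2)\operatorname{Log}\langle F,\operatorname{Exp}Q\rangle\in R$.*

*Proof.* The adjoint of multiplication by $\mathsf p_k$ is $k\,\partial/\partial\mathsf p_k$. So $f\mapsto\langle f,\operatorname{Exp}Q\rangle$ is a formal Gaussian expectation. Under it the $\mathsf p_k[X]$ are independent, with
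$$\text{variance }\ k\,\psi_k\alpha_X,\qquad\text{mean }\ \frac{\psi_k\gamma_X}{1-q^k}+\psi_{k/2}\beta_X,$$
where the last term is present only for even $k$.

Write $L=\sum_\nu L_\nu\prod_{(X,j)\in\nu}\mathsf p_j[X]$, where $\nu$ runs over nonempty finite multisets. By Lemma 6,
$$\log F=\sum_{m\ge1}\sum_\nu\frac{\psi_mL_\nu}{m(1-q^m)^2}\prod_{(X,j)\in\nu}(1-q^{mj})\,\mathsf p_{mj}[X].$$
By Wick's theorem, $\log\langle F,\operatorname{Exp}Q\rangle$ is the sum of the weights of the connected diagrams of the following kind.

A diagram has numbered vertices $1,\dots,n$. Vertex $i$ carries a pair $(m_i,\nu_i)$. It has one half-edge of colour $X$ and label $m_ij$ for each element $(X,j)$ of $\nu_i$. Each half-edge is either joined to another of the same colour and label to form an *edge*, or declared a *source*, or, if its label is even, declared a *cap*. The weight is $1/n!$ times the product of the following factors.

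| Part of the diagram | Factor |
|---|---|
| vertex $(m,\nu)$ | $\psi_m(L_\nu)\,/\,\big(m(1-q^m)^2\big)$ |
| edge of colour $X$ and label $k$ | $k\,(1-q^k)^2\,\psi_k\alpha_X$ |
| cap of colour $X$ and label $k$ | $(1-q^k)\,\psi_{k/2}\beta_X$ |
| source of colour $X$ and label $k$ | $\psi_k\gamma_X$ |

The order of a weight in the $\sigma_i$ is at least half the sum of the labels of its half-edges. Hence the sum converges formally.

Fix a connected diagram and a spanning tree. Let $b$ be the number of edges outside the tree, $c$ the number of caps, and $\delta=\gcd(m_1,\dots,m_n)$. Writing $k_e$ for the label of an edge $e$, put
$$\Pi=\prod_{e\text{ in the tree}}(1-q^{k_e})\Big/\prod_i(1-q^{m_i}).$$
Root the tree at any vertex $i$. For every other vertex $j$, the number $m_j$ divides the label of the edge from $j$ to its parent. So $(1-q^{m_i})\Pi$ is a polynomial. As this holds for all $i$, the product $(1-q^\delta)\Pi$ is a polynomial. Every label is a multiple of $\delta$, and therefore
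$$\text{weight}\in(1-q^\delta)^{2b+c-2}\,\mathfrak m.\tag{8}$$
In particular, the diagrams with $2b+c\ge2$ have total weight $Y'\in\mathfrak m$.

The remaining diagrams are trees with at most one cap. A tree has one more vertex than edges. So multiplying all $m_i$ and all labels by $r$ changes its weight $w$ into $\psi_r(w)/r$.

Call such a tree *primitive* if either $c=0$ and $\delta=1$, or $c=1$ and $\gcd(\delta,k/2)=1$, where $k$ is the label of the cap. Every tree with $c\le1$ is a multiple of a primitive tree in exactly one way. A primitive tree with $c=1$ has $\delta\mid 2$, because $\delta\mid k$. By (8), the total weight $Y$ of the primitive trees lies in $(1-q)^{-2}\mathfrak m+(1-q^2)^{-1}\mathfrak m$.

We have shown that $\log\langle F,\operatorname{Exp}Q\rangle=\sum_r\psi_r(Y)/r+Y'$. Thus
$$\operatorname{Log}\langle F,\operatorname{Exp}Q\rangle=Y+\sum_r\frac{\mu(r)}r\,\psi_rY',$$
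and the last sum lies in $R$. ∎

### 3.3. Proof of Proposition 5

*The products.* If $\phi=\sum_mf_m(q,u)p^m$, then
$$\operatorname{Log}\mathcal B(\phi;T)=-\sum_{n\ge1,\,m\ge0}f_{nm}T^np^m.$$
For each function occurring in Theorem 1, $(1-q)(1-q^2)f_m$ is a Laurent polynomial.

Also $\operatorname{Log}\mathcal B^{\rm odd}(\chi;T)=-Y+\frac12\psi_2Y$, where $Y=\sum_{n\text{ odd},\,m}f_{nm}T^np^m$ is formed from $\chi$. Here $(1-q)Y$ has Laurent polynomial coefficients, and hence so does $(1-q^2)\psi_2Y$.

*The sums.* The product defining $\theta$ gives
$$W_\lambda=\frac{u^{|\lambda|}}{\prod_{h\in\mathcal H^\pm(\lambda)}(1-q^h)}\operatorname{Exp}\Big[\frac{(p-u^{-2})H_\lambda+(p-pu^2)H^*_\lambda}{1-p}\Big].$$
For $\lambda\in\mathcal P_0$, writing $g(a_ix+z/2)=g(-a_ix-z/2)$, it also gives
$$G_\lambda=q^{|\lambda|/2}\operatorname{Exp}\Big[\frac{(pu-u^{-1})\,\xi_\lambda+(u^{-2}-pu^2)\,\mathsf p_2[\xi_\lambda]}{1-p}\Big].$$
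Put $\sigma_1=u^{-1}$, $\sigma_2=pu^2$ and $\sigma_3=u^2T$, except that $\sigma_3=uT$ in (III). Then $p$, $pu$, $pu^2$ and $u^{-1}$ all lie in $\mathfrak m$. Put $\zeta=q\sigma_3$ in (II), and $\zeta=\sigma_3$ otherwise. By Lemma 4, each sum has the form
$$Z=\sum_{\lambda\in\mathcal P_\kappa}c_\lambda\,s_\lambda\Big[\frac1{1-q}\Big]\operatorname{Exp}\big(Q'[\xi_\lambda]\big).$$
Here $Q'[B]$ is independent of $\lambda$ and has the shape allowed in Lemma 7. The coefficient is $c_\lambda=(-\zeta)^{|\lambda|/2}$ for $\kappa=0,2$, and $c_\lambda=(-1)^{(|\lambda|+d_\lambda)/2}\zeta^{|\lambda|}$ for $\kappa=1$.

Littlewood's identities [Ma, I.5, Example 9] state that $\sum_{\lambda\in\mathcal P_\kappa}c_\lambda s_\lambda=\operatorname{Exp}Q_\kappa$, where
$$Q_0=-\zeta\mathsf h_2,\qquad Q_1=-\zeta\mathsf p_1-\zeta^2\mathsf e_2,\qquad Q_2=-\zeta\mathsf e_2.$$
(Their relevance to (1) was noticed by King; see [P2, Remark 1.3].) Since $\langle\operatorname{Exp}[\xi B],f[B]\rangle=f[\xi]$, we obtain
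$$Z=\big\langle F,\operatorname{Exp}(Q_\kappa[A]+Q'[B])\big\rangle,$$
and Lemma 7 applies.

Finally, $Z$ lies in $\mathbb Q(q)[\sigma_1][[\sigma_2,\sigma_3]]$. This is a subring of $\mathbb Q(q)[u^{\pm1}][[p,T]]$ with the same Adams operations. So $\operatorname{Log}Z$ is the same in both sets of variables. ∎

## 4. Modularity

The method of this section is in the spirit of Liu's proof of rigidity theorems for elliptic genera [Li].

Use the coordinates $\mathbf w=(x,z)$, except in (II), where $\mathbf w=(x,z/2)$. Let $M$ be a quadratic form in $\mathbf w$ whose bilinear form $M(\mathbf w,l)=M(\mathbf w+l)-M(\mathbf w)-M(l)$ is integral. Let $J(M)$ be the space of meromorphic functions on $\mathbb C^2\times\mathbb H$ that satisfy
$$f(\mathbf w+\tau l+l';\tau)=(-1)^{2M(l)+2M(l')}\,\mathbf e\big(-\tau M(l)-M(\mathbf w,l)\big)f(\mathbf w;\tau),\tag{9}$$
$$f\Big(\frac{\mathbf w}{c\tau+d};\frac{a\tau+b}{c\tau+d}\Big)=\mathbf e\Big(\frac{cM(\mathbf w)}{c\tau+d}\Big)f(\mathbf w;\tau)\tag{10}$$
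for all $l,l'\in\mathbb Z^2$ and $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in SL_2(\mathbb Z)$. We call $M$ the *index*. Indices add under multiplication, and (10) shows that every $f\in J(M)$ is even in $\mathbf w$. We use two standard facts.

First, for nonzero integral linear forms $\ell_i,\ell_i'$, the transformation laws of $\theta$ give
$$\prod_i\frac{\theta(\ell_i)}{\theta(\ell_i')}\in J\Big(\frac12\sum_i(\ell_i^2-\ell_i'^2)\Big).$$

Second, $V_n$ maps $J(M)$ to $J(nM)$ if $M$ is integer-valued or $n$ is odd. Law (10) is preserved because the matrices $\left(\begin{smallmatrix}a&b\\0&d\end{smallmatrix}\right)$ represent the $SL_2(\mathbb Z)$-cosets of integer matrices of determinant $n$; see [EZ, §4]. In (9), the term $(a,b,d)$ acquires the required exponential factor and the sign $(-1)^{2M(l)(b+d+bd)+2M(l')a}$. This is the required sign in both cases.

By these facts and (6), the coefficient of $T^n$ on either side of (I)–(IV) lies in $J(nM)$, where respectively
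$$M=z^2-3xz,\qquad M=z^2,\qquad M=\tfrac12z^2-xz,\qquad M=z^2-xz.\tag{11}$$
For (II), note that $G_\lambda$ has index $3xz\sum a_i=\frac32|\lambda|xz$.

**Proposition 8.** *Suppose that the two sides of one of* (I)–(IV) *agree modulo $T^n$. Let $D$ be the difference of their coefficients of $T^n$. Then*
$$\Psi=\theta(x)\theta(2x)\,D$$
*is holomorphic on $\mathbb C^2\times\mathbb H$. It is even in $\mathbf w$ and satisfies* (9) *with index $nM+\frac52x^2$.*

*Proof.* Only holomorphy needs proof. The defining formulas show that the poles of $\Psi$ lie on finitely many lattice orbits of hypersurfaces $x=\alpha\tau+\beta$, with $\alpha,\beta\in\mathbb Q$. In (II), the denominator $g(a_ix-z/2)$ causes no pole, since it divides the factor $\theta(2a_ix-z)$ of $W_\lambda$.

The divisor of $\Psi$ is invariant under $SL_2(\mathbb Z)$. Each of these hypersurfaces can be written as $x=\beta(c\tau+d)$ with $\beta\in\mathbb Q$ and $\gcd(c,d)=1$, so it is equivalent to $x=\beta$. It therefore suffices to exclude a pole along $x=\beta\in\mathbb Q$.

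Since the lower coefficients agree, $D$ is also the difference of the coefficients of $T^n$ in the plethystic logarithms of the two sides. By Proposition 5, every coefficient of the $p$-expansion of $\Psi$ is regular at $x=\beta$.

For large $K$, the function $(x-\beta)^K\Psi$ is holomorphic in $(x,z,p)$ for $x$ near $\beta$ and $p$ near $0$. Indeed, it has period $1$ in $\tau$, and each theta function in a denominator is some $q^{k/2}-q^{-k/2}$ times a holomorphic unit in $(x,p^{1/n!})$. So each negative Laurent coefficient of $\Psi$ at $x=\beta$ is holomorphic at $p=0$ and has zero Taylor series. Hence $\Psi$ has no pole along $x=\beta$ for large $\operatorname{Im}\tau$. This hypersurface is irreducible, so it is not a polar divisor. ∎

**Lemma 9.** *Fix $\tau$, and let $f$ be an entire function on $\mathbb C^2$ that satisfies* (9) *with index $M'$.*

1. *If $M'$ takes a negative value on $\mathbb R^2$, then $f=0$. If $M'=0$, then $f$ is constant.*
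2. *Suppose that $f$ vanishes on distinct lines $\ell_1=0,\dots,\ell_k=0$, where the $\ell_i$ are primitive integral linear forms. Then $f/\prod\theta(\ell_i)$ is entire, of index $M'-\frac12\sum\ell_i^2$.*

*Proof.* The function $|f(\mathbf w)|\exp(-2\pi M'(\operatorname{Im}\mathbf w)/\operatorname{Im}\tau)$ is periodic under a full lattice, so it is bounded. If $M'=0$, Liouville's theorem shows that $f$ is constant. If $M'(l)<0$ for some $l\in\mathbb R^2$, then $s\mapsto f(\mathbf w+sl)$ is bounded and tends to $0$ as $\operatorname{Im}s\to\infty$. So it is zero.

For the second part, $\theta(\ell_i)$ vanishes simply, and exactly on the lattice translates of the line $\ell_i=0$. By (9), $f$ vanishes on these translates. ∎

## 5. The specialisation $z=(2t+2)x$

The next proposition is essentially contained in [P2] (for $x\to0$) and [W], and rests on the coding of cores in [GKS]. We give a short proof in our notation.

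**Proposition 10.** *Let $t\ge1$ be an integer, $N=2t+2$ and $z=Nx$. For $\lambda\in\mathcal P_0$, both $W_\lambda$ and $W_\lambda G_\lambda$ vanish unless $\lambda$ is an $N$-core. There is a bijection $\lambda\mapsto v$ from the $N$-cores in $\mathcal P_0$ onto $\rho+N\mathbb Z^t$ such that*
$$|\lambda|=\frac{|v|^2-|\rho|^2}N,\qquad(-1)^{d_\lambda}W_\lambda=\frac{\Delta_1(v)}{\Delta_1(\rho)},\qquad(-1)^{d_\lambda}W_\lambda G_\lambda=\frac{\Delta_2(v)}{\Delta_2(\rho)}.$$

*Proof.* Write $\xi=\xi_\lambda=\sum(q^{a_i}-q^{-a_i})$. By (5), $H_\lambda-H^*_\lambda=\xi+\psi_2\xi$. So if $-N\in\mathcal H^\pm(\lambda)$, then also $N\in\mathcal H^\pm(\lambda)$. A partition that is not an $N$-core has a hook of length $N$, so it has $W_\lambda=0$. The factor $G_\lambda$ is finite for generic $x$.

*The bijection.* Let
$$S=\{\lambda_i-i:i\ge1\}=\{a_1,\dots,a_d\}\cup(\mathbb Z_{<0}\setminus\{-a_1,\dots,-a_d\}).$$
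The sets that arise from $\mathcal P_0$ are exactly those that are bounded above, omit $0$, and contain exactly one of $\pm k$ for each $k\neq0$. The partition is an $N$-core if and only if $S-N\subset S$.

In that case, let $\Gamma$ consist of the least non-element of $S$ in each class modulo $N$. The symmetry of $S$ says precisely that $0\in\Gamma$ and that $\Gamma\setminus\{0\}$ is stable under $\beta\mapsto N-\beta$. Thus
$$\Gamma=\{0,N/2\}\cup\{N/2\pm v_i:1\le i\le t\}$$
for a unique $v\in\rho+N\mathbb Z^t$, and every such $v$ occurs once. The empty partition gives $v=\rho$.

Put $U=q^{N/2}$ and $X_v=1+\sum_i(q^{v_i}+q^{-v_i})$. From $\sum_{\beta\in\Gamma}q^\beta=(q^N-1)\sum_{s\in S}q^s$ we get
$$X_v-X_\rho=(U-U^{-1})\,\xi.\tag{12}$$
Applying $(q\,d/dq)^2$ at $q=1$ gives the formula for $|\lambda|$. Since $g$ is even, (12) also gives $G_\lambda=\prod_ig(v_ix)/g(ix)$. It remains to prove the formula for $W_\lambda$.

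*The formula up to sign.* We have $X_\rho=(U-qU^{-1})/(q-1)$ and
$$\mathsf e_2[(U-U^{-1})\xi]=(q^N-1)\mathsf e_2[\xi]+(q^{-N}-1)\mathsf h_2[\xi].$$
So (5) and (12) give
$$\mathsf e_2[X_v]-\mathsf e_2[X_\rho]=(q^{-N}-1)H_\lambda+(q^N-1)H_\lambda^*.$$
Let $\alpha(v)$ run over the numbers $v_i$ and $v_i\pm v_j$ with $i<j$. The last identity says that the multisets $\{|h-N|\}\cup\{|\alpha(\rho)|\}$ and $\{|h|\}\cup\{|\alpha(v)|\}$ coincide. As $\theta$ is odd, it only remains to show that
$$\operatorname{sgn}\prod_\alpha\frac{\alpha(v)}{\alpha(\rho)}=(-1)^{d_\lambda+\#\{h\in\mathcal H^\pm(\lambda)\,:\,0<h<N\}}.\tag{13}$$

*The sign.* We use induction on $d_\lambda$, the empty partition being trivial. Put $c=a_1-N/2$. Removing the first principal hook leaves an $N$-core in $\mathcal P_0$ and does not change the other signed hook lengths. By (12), it replaces one coordinate $v_i=\pm(c+N)$ by $\pm c$, with the same choice of sign. This coordinate is the largest in absolute value, because $\max\Gamma=a_1+N$.

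The left side of (13) therefore changes by the sign of $c\prod_{j\ne i}(c^2-v_j^2)$. This sign is $(-1)^m$, where $m$ counts the elements of $\{0\}\cup\{\pm v_j:j\ne i\}$ that exceed $c$.

The positive signed hook lengths removed are those of the first row, namely $a_1-k$ with $k<a_1$ and $k\notin S$. The number of them that are less than $N$ is
$$\#\{\beta\in\Gamma:\beta<a_1\}=2+(2t-1-m),$$
where the term $2$ counts $\beta=0$ and $\beta=-a_1$. Since $d_\lambda$ drops by one, the right side of (13) also changes by $(-1)^m$. ∎

## 6. Proof of the main results

### Proof of Theorem 1

In each case the constant terms agree. Suppose that the two sides agree modulo $T^n$, and let $\Psi$ be as in Proposition 8. We show that $\Psi=0$. If the identity is known on a line $z=cx$, then $\Psi$ vanishes on that line. Note that $V_n$ commutes with restriction to such lines.

**(I).** For $n=1$, both coefficients equal $-\phi_1$. For $n\ge2$, the index $n(z^2-3xz)+\frac52x^2$ of $\Psi$ is negative at $x=z=1$. So $\Psi=0$ by Lemma 9.

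**(II).** We check the identity on three lines.

- Let $z=x$ or $z=2x$. For nonempty $\lambda\in\mathcal P_0$, row $d$ contains the signed hook lengths $1,\dots,a_d$ and $2a_d$, so it contains both $1$ and $2$. Also $\phi_2=0$. Thus both sides equal $1$.
- Let $z=4x$. By Proposition 10 with $t=1$, identities (I) and (II) become the cases $k=1$ and $k=2$ of
$$\sum_{v\equiv1\ (4)}T^{(v^2-1)/8}\,\frac{\theta(kvx)}{\theta(kx)}=\mathcal B\Big(\frac{\theta(3kx)}{\theta(kx)};T\Big).$$
The case $k=2$ follows from the case $k=1$, already proved, by $x\mapsto2x$.

With $z'=z/2$, it follows that $\Psi/\big(\theta(x-2z')\theta(x-z')\theta(2x-z')\big)$ is entire. The coefficient of $x^2$ in its index is $\frac52-3<0$, so it vanishes.

**(III).** Suppose that $\chi$ is a constant $c$ on a line, so that $\tilde\chi=c$ there as well. From $E(-T)=E(T^2)^3/(E(T)E(T^4))$, the right side equals $E(T)^cE(T^2)^{c(c-3)/2}$ on that line.

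- Let $z=0$, so $c=1$. Both sides equal $\prod_k(1-T^{2k-1})$.
- Let $z=x$, so $c=0$. A nonempty self-conjugate partition has a corner $(i,j)$ with $i\le j$. So both sides equal $1$.
- Let $z=2x$, so $c=-1$. By symmetry of $\lambda$, we have $W_\lambda=0$ unless $\lambda$ has no hook of length $2$, that is, unless $\lambda=(k,k-1,\dots,1)$. For this partition and $1\le j\le k$, the signed hook length $2j-1$ occurs $\lceil(k-j+1)/2\rceil$ times, and its negative occurs $\lfloor(k-j+1)/2\rfloor$ times. Thus $\mathcal H^\pm(\lambda)$ is invariant under $h\mapsto2-h$, and $W_\lambda=(-1)^{|\lambda|}=(-1)^{d_\lambda}$. The identity becomes Gauss's formula $\sum_{k\ge0}T^{k(k+1)/2}=E(T^2)^2/E(T)$.

Hence $\Psi/\big(\theta(z)\theta(x-z)\theta(2x-z)\big)$ is entire, of index $(n-3)(\frac12z^2-xz)$. For $n\ne3$ this form is indefinite, so the quotient vanishes. For $n=3$ the quotient is constant and odd, so it vanishes again.

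**(IV).** We again use three lines.

- Let $z=0$. Then $\phi_3=\phi_4=1$, and both sides equal $\prod_k(1+T^k)$.
- Let $z=-x$. Then $\phi_3=\phi_4=0$. For nonempty $\lambda\in\mathcal P_2$, the last box of column $d_\lambda$ has signed hook length $-1$. So both sides equal $1$.
- Let $z=x$. Then $\phi_3=1$ and $\phi_4=2$. We have $W_\lambda=0$ unless every corner $(i,j)$ has $i>j$, which forces $\lambda=(k^{k+1})$. In this rectangle, $(i,j)\mapsto(j+1,i)$ maps the boxes with $i\le j$ bijectively onto the other boxes, and it changes the signed hook length $h$ into $1-h$. So $W_\lambda=1$, and the identity is again Gauss's formula.

Hence $\Psi/\big(\theta(z)\theta(x+z)\theta(x-z)\big)$ is entire, of index $(z-x)\big(nz-\frac32(z+x)\big)$. For $n\neq3$ this form is indefinite, so $\Psi=0$.

For $n=3$, consider also the line $z=2x$. There $\phi_3=0$, so the right side is a series in $T^2$. The two partitions contributing to $T^3$ on the left are $(3,1,1,1)$ and $(2,2,2)$, and both have the signed hook length $2$. So $\Psi$ vanishes on this line too. After a further division by $\theta(2x-z)$, the coefficient of $x^2$ in the index is $\frac32-2<0$. Thus $\Psi=0$. ∎

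### Proof of Corollary 2

Combine (I) and (II) with Proposition 10. ∎

### Proof of Corollary 3

We follow Pétréolle's derivation of his modular formula. By [P2, §4], the Littlewood decomposition gives a bijection $\lambda\mapsto(\omega,\nu^0,\nu^1,\dots,\nu^{r'})$. Here $\lambda$ and $\nu^0$ range over $\mathcal P_0$, $\omega$ ranges over the $r$-cores in $\mathcal P_0$, and $\nu^1,\dots,\nu^{r'}$ are arbitrary partitions. It has the following properties:

- $|\lambda|=|\omega|+r|\nu^0|+2r\sum_{i\ge1}|\nu^i|$.
- $d_\lambda\equiv d_\omega+d_{\nu^0}\pmod 2$.
- The multiples of $r$ in $\mathcal H^\pm(\lambda)$ are the numbers $rh$ for $h\in\mathcal H^\pm(\nu^0)$, together with the pairs $\pm rh$ for $h$ a hook length of some $\nu^i$ with $i\ge1$.

By (I) and (4), the left side of the corollary therefore equals
$$K(T)\,\mathcal B(\phi_1;y^2T^r)\,\mathcal B(-\phi_0;y^2T^r)^{r'},\qquad K(T)=\sum_\omega(-1)^{d_\omega}T^{|\omega|/2}.$$
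Setting $z=0$ and $y=1$ gives $E(T)=K(T)E(T^r)^{1-r'}$, which determines $K$. ∎
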